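# A short proof of the existence of the Chebyshev homomorphism

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonahon and Wong proved that, at a root of unity, threading links by a Chebyshev polynomial defines a map between Kauffman bracket skein modules. We give a short proof for all roots of unity and all oriented 3-manifolds. The required cancellations follow from comparing one coefficient when an arc is laid over and under a figure-eight curve in a pair of pants. The only result we quote is that crossingless diagrams form a basis of the skein module of a surface.

## 1. Introduction

Let $M$ be an oriented 3-manifold, possibly with boundary, and let $\xi\in\mathbb C^\times$. The skein module $\mathcal S_\xi(M)$ is the vector space spanned by isotopy classes of framed links in $M$, including the empty link, modulo the relations
$$
L=\xi L_++\xi^{-1}L_-,\qquad L\sqcup U=-(\xi^2+\xi^{-2})L .
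$$
Here $L_\pm$ are the two smoothings of a crossing of $L$, and $U$ is a trivial framed knot in a ball disjoint from $L$. For an oriented surface $\Sigma$, stacking makes $\mathcal S_\xi(\Sigma):=\mathcal S_\xi(\Sigma\times[-1,1])$ an algebra. Diagrams on $\Sigma$ carry the vertical framing.

For a framed knot $K$, let $K^{(j)}$ consist of $j$ parallel copies of $K$. For a polynomial $p=\sum p_jz^j$, the *threading* of $K$ by $p$ is $p(K)=\sum p_jK^{(j)}$. For a link $L$, define $p(L)$ by threading every component and expanding multilinearly.

The Chebyshev polynomials are given by $T_0=2$, $T_1=z$ and $T_k=zT_{k-1}-T_{k-2}$. They form a basis of $\mathbb C[z]$ and satisfy
$$
T_k(w+w^{-1})=w^k+w^{-k}.
$$
For $k\ge1$, the polynomial $T_k$ is monic and involves only $z^k,z^{k-2},\dots$.

**Theorem 1** (Bonahon–Wong [BW]; in this form, [L, Theorem 2]). *Suppose that $\xi^4$ is a root of unity of order $N$, and put $\varepsilon=\xi^{N^2}$. For every oriented 3-manifold $M$ there is a unique linear map*
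$$
\mathcal S_\varepsilon(M)\longrightarrow\mathcal S_\xi(M)
$$
*sending each framed link $L$ to $T_N(L)$. If $M=\Sigma\times[-1,1]$, it is an algebra homomorphism.*

### Previous proofs

- Bonahon and Wong [BW] use the quantum trace map into quantum Teichmüller space.
- Lê [L] gave the first skein-theoretic proof. He reduces the theorem to an identity in the pair of pants. He proves that identity by studying the common eigenvectors of a rotation and four operators given by closed curves on a handlebody.
- Lê and Paprocki [LP] embed skein algebras of marked surfaces in quantum tori. Korinman and Quesney [KQ] (for odd order) and Bloomquist and Lê [BL] construct versions of the map for stated skein algebras and modules.
- Higgins and Tambe [HT] give a short deduction from their Steinberg skein identities. These rest on Jones–Wenzl calculus, including the projector $JW_{2N-1}$, which lies beyond the range of the usual recursion at the root of unity.

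### What is new

The theorem is known. Our contribution is a new proof of its difficult step, which is that all but two terms cancel when the figure-eight curve in the pair of pants is threaded by $T_N$.

Lê tests this element against closed curves. We test it against an *arc joining two different boundary circles*. Laying the arc under or over a skein is an explicit substitution of variables, and it does not mix different elements of the Chebyshev basis. Each coefficient therefore satisfies an equation of its own, and these equations force all but two coefficients to vanish. This is Step 2 of Section 3.

That step replaces the encircling operators of [L, §3], the recursions of [L, §4] and the eigenvector analysis of [L, §6]. The resulting proof uses no Jones–Wenzl projectors, quantum binomial coefficients, quantum tori or formulas for twisting a cable.

The surrounding ideas come from [L]: the annulus formula, the intersection counts in Steps 1 and 3, and the reduction to self-crossings. We prove all of them here. The general principle that commutation imposes congruences on intersection numbers is familiar from the computation of the centre of the skein algebra in [FKL]. For completeness, Section 5 proves the other theorem of [L], the classification of central polynomials.

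### The one quoted result

The relative skein module of a surface is defined by the same relations, using tangles with fixed endpoints on $\partial\Sigma\times\{0\}$.

**Basis theorem** (Przytycki [P, §3]). *Let $\Sigma$ be a compact oriented surface with nonempty boundary. Its skein module, absolute or relative, has as a basis the isotopy classes, relative to the endpoints, of crossingless diagrams with no contractible loop.*

This is Kauffman's state-sum construction of the bracket, carried out on $\Sigma$. It holds for every $\xi$.

## 2. The annulus

If $e$ is a properly embedded arc in $\Sigma$ and $F\in\mathcal S_\xi(\Sigma)$, write $F\cdot e$ for $F$ placed over $e$, and $e\cdot F$ for $F$ placed under $e$. Both lie in the relative skein module.

Let $A$ be an annulus with core $z$ and radial arc $e$. Nesting one annulus inside another makes the relative skein module of $A$ an algebra with unit $e$. The two smoothings of the single crossing of $z\cdot e$ are arcs $u$ and $u^{-1}$ that spiral once in opposite directions. They are mutually inverse, and
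$$
z\cdot e=\xi u+\xi^{-1}u^{-1},\qquad e\cdot z=\xi^{-1}u+\xi u^{-1}.
$$
The diagram $z^j\cdot e$ consists of $j$ nested copies of $z\cdot e$, and similarly for $e\cdot z^j$. Hence
$$
T_k(z)\cdot e=\xi^ku^k+\xi^{-k}u^{-k},\qquad
e\cdot T_k(z)=\xi^{-k}u^k+\xi^{k}u^{-k}. \tag{1}
$$

**Lemma 2.** *Suppose $\xi^{4N}=1$. Passing a single strand through a knot $K$ threaded by $T_N$ multiplies the skein by $\xi^{2N}=\pm1$.*

*Proof.* By (1), $T_N(z)\cdot e=\xi^{2N}\,e\cdot T_N(z)$. Use the framing to identify a tubular neighbourhood of $K$ with $A\times[-1,1]$, so that the strand runs through it below $K$ before the move and above $K$ after the move. Apply the identity in this neighbourhood. ∎

## 3. The pair of pants

In this section and the next, $\xi^4$ has order $N$ and $\varepsilon=\xi^{N^2}$.

Let $P$ be a disc with two holes side by side. Let $x_1$, $x_2$ and $y$ be curves parallel to the left hole, the right hole and the outer boundary. Every noncontractible simple closed curve in $P$ is isotopic to one of these, so $\mathcal S_\xi(P)=\mathbb C[x_1,x_2,y]$ by the basis theorem.

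Let $\gamma$ be an $\infty$-shaped diagram with one lobe around each hole, and with either choice of overpass at its crossing. Its vertical smoothing $)($ is $x_1x_2$, and its horizontal smoothing $\asymp$ is $y$. Thus $\{\gamma_+,\gamma_-\}=\{x_1x_2,\,y\}$. Let $e$ be an arc from the left hole to the outer boundary that crosses $\gamma$ exactly once.

```
   +---------------------------+
   |       _____   _____       |
   |      /     \ /     \      |
   |--e--|--O    X    O  |     |      O = hole
   |      \_____/ \_____/      |      X = crossing
   |                           |
   +---------------------------+
```

**Proposition 3.** *In $\mathcal S_\xi(P)$,*
$$
T_N(\gamma)=\varepsilon\,T_N(\gamma_+)+\varepsilon^{-1}\,T_N(\gamma_-).
$$

*Proof.* Expand the threading in the Chebyshev basis:
$$
T_N(\gamma)=\sum_{a,b,c\ge0}C_{abc}\,T_a(x_1)\,T_b(x_2)\,T_c(y). \tag{2}
$$
A *state* of a diagram is the result of smoothing all its crossings.

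**Step 1. If $C_{abc}\neq0$, then $a+c\le N$ and $a+c\equiv N\pmod 2$.**

Every state of $\gamma^{(j)}$ meets $e$ in $j$ points. Its components isotopic to $x_1$ or $y$ meet $e$ an odd number of times, and its other components meet $e$ an even number of times. So each monomial $x_1^ax_2^by^c$ in $\gamma^{(j)}$ satisfies
$$
a+c\le j,\qquad a+c\equiv j \pmod 2. \tag{3}
$$
The claim follows, because $T_N(\gamma)$ is a combination of $\gamma^{(N)},\gamma^{(N-2)},\dots$, and each power $z^k$ is a combination of $T_k,T_{k-2},\dots$.

**Step 2. Only $C_{NN0}$ and $C_{00N}$ can be nonzero.**

Place $x_1,x_2,y$ in disjoint collars of the three boundary circles. The arc $e$ runs radially across the collars of $x_1$ and $y$, and misses the collar of $x_2$. Let $u^iv^k$ denote the arc obtained from $e$ by inserting the spiral $u^i$ in the collar of $x_1$ and the spiral $u^k$ in the collar of $y$.

These arcs are pairwise non-homotopic relative to their endpoints, since the loops around those two boundary circles, based along $e$, freely generate $\pi_1(P)$. By the basis theorem, the elements $u^iv^k\,T_b(x_2)$, for $i,k\in\mathbb Z$ and $b\ge0$, are linearly independent.

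Applying (1) to (2) in the two collars gives
$$
\begin{aligned}
T_N(\gamma)\cdot e&=\sum C_{abc}\,(\xi^{a}u^a+\xi^{-a}u^{-a})(\xi^{c}v^c+\xi^{-c}v^{-c})\,T_b(x_2),\\
e\cdot T_N(\gamma)&=\sum C_{abc}\,(\xi^{-a}u^a+\xi^{a}u^{-a})(\xi^{-c}v^c+\xi^{c}v^{-c})\,T_b(x_2).
\end{aligned}
$$
Since $e$ crosses $\gamma$ once, Lemma 2 says that the first line is $\xi^{2N}$ times the second. Compare the coefficients of $u^av^{-c}\,T_b(x_2)$. Only the summand $(a,b,c)$ contributes. After cancelling a factor $2$ for each of $a,c$ that is zero, we obtain
$$
\xi^{a-c}\,C_{abc}=\xi^{2N}\xi^{c-a}\,C_{abc}.
$$

Suppose $C_{abc}\ne0$. Since $\xi^{2N}=\pm1$, this equation gives $\xi^{2|a-c|}=\xi^{2N}$. By Step 1 we can write $|a-c|=N-2r$ with an integer $0\le r\le N/2$. Then $\xi^{4r}=1$, and so $r=0$, because $\xi^4$ has order $N$. Thus $|a-c|=N\ge a+c$, which means
$$
\{a,c\}=\{0,N\}.
$$
Repeating both steps with the right hole in place of the left gives $\{b,c\}=\{0,N\}$. Hence $(a,b,c)$ is $(N,N,0)$ or $(0,0,N)$, and
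$$
T_N(\gamma)=\alpha\,T_N(x_1)T_N(x_2)+\beta\,T_N(y) \tag{4}
$$
for some scalars $\alpha,\beta$.

**Step 3. The two coefficients.**

By (4), $\alpha$ and $\beta$ are the coefficients of the monomials $x_1^Nx_2^N$ and $y^N$ in $T_N(\gamma)$. By (3), only $\gamma^{(N)}$ contributes to them.

The crossings of $\gamma^{(N)}$ form a diamond-shaped $N\times N$ grid. Its left and right corners face the holes, and its top and bottom corners face the outer boundary. Given a crossing $q$, either pair of opposite corners can be joined by a path through $q$ that crosses each of the $2N$ strands of the grid once and avoids the other crossings. Extend this path to $\partial P$ without meeting the diagram again. Away from $q$, the resulting arc meets the diagram in $2N-2$ points.

- If a state smooths $q$ horizontally, the left-to-right arc passes through the gap at $q$ and meets the state only $2N-2$ times. This arc joins the holes, so it meets every curve isotopic to $x_1$ or $x_2$. The state therefore does not contribute to $x_1^Nx_2^N$.
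- If a state smooths $q$ vertically, the top-to-bottom arc meets the state only $2N-2$ times. This arc separates the holes, so it meets every curve isotopic to $y$ at least twice. The state therefore does not contribute to $y^N$.

So only the all-vertical state contributes to $\alpha$, and only the all-horizontal state contributes to $\beta$. These states are exactly $x_1^Nx_2^N$ and $y^N$. The one consisting of $N$ parallel copies of $\gamma_\pm$ uses the $\pm$ smoothing at all $N^2$ crossings, so its weight is $\xi^{\pm N^2}=\varepsilon^{\pm1}$. Substituting in (4) proves the proposition. ∎

## 4. Proof of Theorem 1

Links span the skein module, and threading commutes with stacking. It therefore suffices to verify the two defining relations:
$$
T_N(L\sqcup U)=-(\varepsilon^2+\varepsilon^{-2})\,T_N(L), \tag{5}
$$
$$
T_N(L)=\varepsilon\,T_N(L_+)+\varepsilon^{-1}\,T_N(L_-). \tag{6}
$$

**The trivial loop.** Put $\mu=\xi^{2N}=\pm1$. The threaded trivial knot contributes the scalar
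$$
T_N(-\xi^2-\xi^{-2})=2(-1)^N\mu,
$$
whereas $-(\varepsilon^2+\varepsilon^{-2})=-2\mu^N$. These agree if $N$ is odd. If $N$ is even, then $\mu=(\xi^4)^{N/2}=-1$ and they agree again. This proves (5).

**A self-crossing.** Suppose both strands at the crossing belong to one component $K$. Draw the crossing on a small disc perpendicular to the framing. Thicken the two remaining arcs of $K$ to narrow bands perpendicular to the framing. The disc and the bands form an embedded surface, which the framing orients.

Each band joins two adjacent ends of the crossing, since joining opposite ends would close one strand into a component by itself. So the surface is a copy of $P$ on which $K$ has the diagram $\gamma$. A thin neighbourhood $P\times[-1,1]$ misses the other components of $L$. Proposition 3, applied in this neighbourhood, gives (6).

**A crossing between different components.** View the crossing as a two-strand braid $\sigma$ whose $+$ smoothing is the identity tangle $1$ and whose $-$ smoothing is the cup–cap tangle $E$. For a tangle $X$, let $[X]$ be the $T_N$-threading of the link obtained from $L$ by replacing $\sigma$ with $X$.

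The crossing in $\sigma E$ is a curl, hence a self-crossing. Since $E^2=E\sqcup U$, the previous case and (5) give
$$
[\sigma E]=\varepsilon[E]+\varepsilon^{-1}[E^2]=-\varepsilon^{-3}[E].
$$
Replacing $\sigma$ by $1$ merges the two components. So if we replace $\sigma$ by $\sigma\sigma^{-1}$, which is isotopic to $1$, both new crossings are self-crossings. Applying the previous case at $\sigma^{-1}$ gives
$$
[1]=[\sigma\sigma^{-1}]=\varepsilon^{-1}[\sigma]+\varepsilon[\sigma E]
=\varepsilon^{-1}[\sigma]-\varepsilon^{-2}[E].
$$
Thus $[\sigma]=\varepsilon[1]+\varepsilon^{-1}[E]$, which is (6). Theorem 1 is proved. ∎

## 5. Central polynomials

A polynomial $p$ is *central at* $\xi\in\mathbb C^\times$ if $p(L)$ is central in $\mathcal S_\xi(\Sigma)$ for every oriented surface $\Sigma$ and every framed link $L\subset\Sigma\times[-1,1]$. The classification needs only (1), and the argument is Lê's.

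**Theorem 4** ([L, Theorem 1]; sufficiency is due to [BW]). *A nonconstant polynomial $p$ is central at $\xi$ if and only if $\xi$ is a root of unity and $p\in\mathbb C[T_n]$, where $n$ is the order of $\xi^2$.*

*Proof.* Write $p=\sum c_kT_k$. Since $T_{jn}=T_j\circ T_n$, the stated condition says exactly that $\xi^{2k}=1$ whenever $c_k\neq0$. In the annulus, (1) gives
$$
p(z)\cdot e-e\cdot p(z)=\sum_{k\ge1}c_k(\xi^k-\xi^{-k})(u^k-u^{-k}). \tag{7}
$$
If the condition holds, then (7) vanishes. As in Lemma 2, strands then pass freely through any knot threaded by $p$, so $p$ is central.

Conversely, suppose $p$ is central. Attach a band to $A$ at the endpoints of $e$ to form a one-holed torus, and close all arcs along this band. The left side of (7) becomes a commutator with $p(z)$, so it vanishes. The arcs $u^k$ become noncontractible simple closed curves whose homology classes are distinct even up to sign. These curves are linearly independent by the basis theorem. Hence $c_k(\xi^k-\xi^{-k})=0$ for every $k$. ∎
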